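\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ord}{ord}
\newcommand{\br}{\mathbf{b}}
\newcommand{\CC}{\mathbb{C}}
\numberwithin{equation}{section}
\begin{document}
\title{A Homological Approach for Determining the Braid Index of Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braid index of a link is the least number of Seifert circles in its diagrams. Murasugi and Przytycki conjectured that for an alternating diagram $D$ with $s(D)$ Seifert circles it equals $s(D)-r(D)$, where $r(D)$ is an index of the Seifert graph. In this paper we prove this whenever the blocks of the Seifert graph that contain lone crossings have no $K_4$ minor. As an application, we determine the braid index of every link with an alternating arborescent diagram (this includes all alternating Montesinos links). The HOMFLY polynomial does not detect the braid index on this class, and we use Khovanov--Rozansky homology instead. We also show that the braid index is at least $s(D)/2+1$ for every nontrivial connected reduced alternating diagram.
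\end{abstract}

\maketitle

\section{Introduction}

Every oriented link $L$ is a closed braid, and the fewest strands with which this can be achieved is its braid index $\br(L)$. Yamada \cite{Ya} proved that $\br(L)$ is also the minimum of the number $s(D)$ of Seifert circles over all diagrams $D$ of $L$. Most exact computations combine this with the Morton--Franks--Williams (MFW) inequality \cite{FW,Mo}, which bounds $\br(L)$ from below in terms of the HOMFLY polynomial.

For alternating links there is a conjectural answer. The \emph{Seifert graph} $G(D)$ has a vertex for each Seifert circle and an edge for each crossing. A crossing is \emph{lone} if no other edge is parallel to it. A set of edges is \emph{independent} if it contains fewer than half of the edges of each cycle, including cycles of length two. The \emph{reduction number} $r(D)$ is the largest size of an independent set. This is the cycle index of \cite{MP}, which by a theorem of Traczyk equals the index defined there (see \cite{St1}). Murasugi and Przytycki \cite{MP} conjectured that
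\begin{equation}\label{conj}
\br(L)=s(D)-r(D)
\end{equation}
for every alternating diagram $D$ of $L$.

Formula (\ref{conj}) is known for two-bridge links and fibered alternating links \cite{Mu}, for certain algebraic and pretzel links \cite{MP}, for alternating knots of genus at most four \cite{St1}, and for diagrams without lone crossings \cite{DHL}. The work closest to this paper is that of Diao, Ernst, Hetyei and Liu \cite{DEHL}, who proved it for all alternating Montesinos links by showing that the MFW inequality is sharp for them. They left arborescent links as a topic for further study. Our main result is the following.

\begin{theorem}\label{main}
Let $D$ be an alternating diagram of an oriented link $L$. If every block of $G(D)$ that contains a lone crossing has no $K_4$ minor, then $\br(L)=s(D)-r(D)$.
\end{theorem}

This covers all alternating arborescent diagrams, as well as all diagrams without lone crossings. The MFW inequality cannot prove it, since we shall exhibit an alternating arborescent knot for which that inequality is strict. We do not settle (\ref{conj}) in general, but we determine the braid index of every nonsplit alternating link within a factor of two.

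\begin{theorem}\label{general}
Let $D$ be a connected reduced alternating diagram of $L$ with at least one crossing. For a block $B$ of the bipartite graph $G(D)$, let $\nu(B)$ be the size of its larger color class. Then
\[
\frac{s(D)}2+1\le 1+\sum_B\nu(B)\le \br(L)\le s(D)-r(D).
\]
\end{theorem}

Our lower bounds come from the $\mathfrak{sl}(N)$ homology of Khovanov and Rozansky \cite{KR} for large $N$. Homological versions of the MFW inequality are due to Wu \cite{W1} and to Dunfield, Gukov and Rasmussen \cite{DGR}, and Kawamuro \cite{Ka} showed that they can be stronger than the original. We do not compute the whole homology. We estimate only the group in the extreme homological degree, in the spirit of Khovanov's treatment of adequate diagrams \cite{Kh}, and then reach the degree that matters by exact sequences.

The paper is organized in the following way. Section~\ref{s2} collects the facts that we need. Section~\ref{s3} introduces \emph{tight blocks} and shows that (\ref{conj}) holds for diagrams made of them. Section~\ref{s4} gives three families of tight blocks and proves the two theorems above. Section~\ref{s5} contains applications, and Section~\ref{s6} explains where the method stops.

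\section{Preparations and prior results}\label{s2}

Diagrams need not be connected or reduced unless we say so. We use the following notation.
\begin{itemize}
\item $c^+(D)$, $c^-(D)$, $w(D)$: the numbers of positive and negative crossings, and the writhe;
\item $\overline D$: the mirror image of $D$;
\item $D^+$: the diagram obtained by smoothing all negative crossings;
\item $r^+(D)$, $r^-(D)$: the largest size of an independent set of positive, respectively negative, crossings;
\item $P(D)$: the HOMFLY polynomial, with $aP(D_+)-a^{-1}P(D_-)=zP(D_0)$ and value $1$ on the unknot;
\item $\langle D\rangle=a^{w(D)}P(D)$.
\end{itemize}
Morton \cite{Mo} proved that the powers of $a$ in $\langle D\rangle$ lie between $1-s(D)$ and $s(D)-1$.

\subsection{Seifert graphs and reduction numbers}
A plane bipartite graph $G$, with its two color classes specified, determines a positive special alternating diagram. Its vertices become circles, counterclockwise in one class and clockwise in the other, and its edges become positive crossings. We denote this diagram by $G$ as well.

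In an alternating diagram $D$, the sign of a crossing at a Seifert circle is determined by the side of the circle on which it lies, and the two sides have opposite signs. Hence each block of $G(D)$ has a single sign, $r(D)=r^+(D)+r^-(D)$, and each connected component of $D^+$ is, on the sphere, the diagram of a plane bipartite graph.

The next result is due to Murasugi, Przytycki and Traczyk. Since the argument in \cite{MP} needed a correction \cite{St1,St2}, we include a proof. Its first half is modeled on an argument of Seb\H{o} \cite{Se}.

\begin{proposition}\label{upper}
Let $F$ be an independent set of $f^+$ positive and $f^-$ negative crossings in any diagram $D$. Then the link has a diagram with $s(D)-f^+-f^-$ Seifert circles and writhe $w(D)-f^++f^-$.
\end{proposition}

\begin{proof}
We use induction on $|F|$, and assume $F\ne\emptyset$. Give the edges of $F$ weight $-1$ and the other edges of $G=G(D)$ weight $1$. Every cycle has weight at least $2$. Among the paths of minimum weight choose a longest one $T$, with last edge $e=uv$ and last vertex $v$. Every terminal segment of $T$ has weight at most $0$, so $e\in F$. No other edge of $F$ meets $v$, since it would either extend $T$ or close a negative cycle. We claim:
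\begin{itemize}
\item[$(*)$] every path $T'$ in $G-v$ between two distinct neighbors of $v$ has weight at least $2$.
\end{itemize}
Close $T'$ through $v$ to a cycle $Z$. If $e\in Z$, then $T'$ and $Z$ have the same weight. Otherwise a counterexample $T'$ has weight $0$, and $Z$ has weight $2$. Suppose that $T-v$ meets $Z$, and let $y$ be its last vertex on $Z$. Each arc of $Z$ from $y$ to $v$ forms a cycle with a terminal segment of $T$, so both arcs have weight at least $2$, which is impossible. Thus $T$ meets $Z$ only in $v$. Either the first edge of $T'$ or the rest of $T'$ has weight $-1$. So $Z$ contains a nontrivial path of weight $0$ starting at $v$. This path prolongs $T$, a contradiction that proves $(*)$.

Let $K$ be the union of the circle $v$, its neighbors other than $u$ on the same side of $v$ as $u$, and the crossings joining them to $v$. Let $\Omega$ be the component of $S^2\setminus K$ that contains $u$. Take the strand at $e$ that runs from $u$ to $v$, and reroute it once around $\Omega$, close to $\partial\Omega$ and against the direction of $v$. Keep it above the rest of the diagram if it was the overstrand, and below otherwise.

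This removes $e$ and merges $u$ and $v$ into one Seifert circle $C$. The new arc meets the diagram only near crossings that join a circle $x\subset\Omega$ to a circle $y\subset K$ with $y\neq v$. There it is parallel to $x$ and $y$. Passing it on the side of the crossing nearer to $y$, we get the braid $\sigma_1^{\pm1}\sigma_2^{\epsilon}\sigma_1^{\mp1}$ on the circles $y,C,x$. So the old crossing now joins $x$ to $C$, and two new crossings of opposite signs join $y$ to $C$. Hence $s$ drops by $1$ and $w$ drops by the sign of $e$.

In the new Seifert graph, $C$ separates the circles in $\Omega$ from the others. A cycle on the side of $\Omega$ comes from a cycle of $G$ or from a path as in $(*)$. On the other side we have only added edges parallel to edges outside $F$. Therefore $F-e$ is independent in the new diagram.
\end{proof}

We also need a weighted form of $r$. A \emph{reduction vector} of a bipartite graph $G$ assigns integers $d_e\ge0$ to the edges so that, with weights $1-2d_e$, every cycle has weight at least $2$. It vanishes on edges that are not lone, and it remains a reduction vector if entries are decreased. Given \emph{capacities} $u_e$, let $r(G,u)$ be the supremum of $\sum d_e$ over reduction vectors with $d_e\le u_e$. Thus $r(G)=r(G,1)$, and we put $r_\infty(G)=r(G,\infty)$. These numbers are additive over blocks. Later some edges will be declared \emph{wide}. A wide edge always has capacity $0$.

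\subsection{Khovanov--Rozansky homology}
We work over $\CC$ with $N\ge3$. We write $\{j\}$ for raising the quantum degree by $j$, and $[i]$ for raising the homological degree by $i$. We ignore the auxiliary $\mathbb Z/2$ grading.

A \emph{mixed diagram} is a diagram in which some crossings are replaced by the wide edges of \cite{KR}. Its Seifert circles are found by smoothing both crossings and wide edges. A \emph{web} is a mixed diagram without crossings.

In \cite{KR}, a web $\Gamma$ is assigned a finite-dimensional graded space $H(\Gamma)$. It is a module over a polynomial ring with a variable of degree $2$ for each marked point. A circle is assigned $\CC[x]/(x^N)\{1-N\}$, and disjoint unions give tensor products. There are local module maps $\chi_0$, from a smoothing to a wide edge, and $\chi_1$, in the other direction. Both have degree $1$, and $\chi_1\chi_0$ is multiplication by the difference of the variables on the two arcs.

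For a mixed diagram $D$, form $\Gamma_\emptyset$ by making the positive crossings wide and smoothing the negative ones. Form $\Gamma_S$ by making the opposite choice at the crossings in $S$. The maps $\chi_0$ and $\chi_1$ make
\[
C_h(D)=\bigoplus_{|S|=h}H(\Gamma_S)\{h+Ns(D)\}
\]
into a complex $C(D)$ whose differential lowers $h$. Let $H_h(D)$ be its homology.

\begin{theorem}[\cite{KR}]\label{inv}
For a link diagram $D$ and each $i$, the graded space
\[
H_{c^+(D)-i}(D)\{-N(s(D)+w(D))-c^-(D)\}
\]
is a link invariant. The alternating sum of the graded dimensions of these spaces is $(a-a^{-1})z^{-1}P(D)$ at $a=q^N$, $z=q-q^{-1}$.
\end{theorem}

We use three local relations. The first two are direct sum decompositions from \cite{KR}. If $D'$ is obtained from $D$ by replacing a wide edge with two consecutive wide edges on the same two strands, then
\begin{equation}\label{digon}
C(D')\cong C(D)\{-1\}\oplus C(D)\{1\}.
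\end{equation}
For a vertex $y$ of degree two with distinct neighbors in a plane bipartite graph $G$, let $G/y$ be the result of contracting both edges at $y$. If both edges are wide, then
\begin{equation}\label{square}
C(G)\cong C(G/y)\{2N\}\oplus\bigoplus_{i=0}^{N-3}C(G-y)\{3+2i\}.
\end{equation}
The third relation is due to Krasner \cite{Kr}. Let $E$ be two antiparallel arcs, and let $I$ be the other crossingless tangle with the same ends. Before the overall shift $\{Ns(D)\}$ is applied, the complex of $E$ twisted by $2k$ positive crossings is homotopy equivalent to a complex
\begin{equation}\label{twist}
I\{n_{2k}\}\to\cdots\to I\{n_2\}\to I\{n_1\}\to E.
\end{equation}
Here $E$ is in homological degree $0$, $n_{2i-1}=(2i-1)N-1$ and $n_{2i}=(2i-1)N+1$. We will not need to know the maps.

\section{Orders and tight blocks}\label{s3}

Only the leading behavior in $N$ will matter. So that limits exist, we take them along a fixed nonprincipal ultrafilter. For a graded space $V$ depending on $N$, define its \emph{order} by
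\[
\ord V=\lim_{N\to\infty}\frac{\text{lowest quantum degree of }V}{2N},
\]
where the zero space has lowest degree $\infty$. Orders add under tensor products. In an exact sequence, the order of each term is at least the minimum of the orders of its two neighbors. Put
\[
o(D)=\min_h\ord H_h(D),\qquad m(D)=\ord H_0(D).
\]

\begin{lemma}\label{web}
If $\Gamma$ is a web, then $m(\Gamma)=0$. Hence $o(D)\ge0$ for every $D$.
\end{lemma}

\begin{proof}
Let $s=s(\Gamma)$. In Euler characteristic, a wide edge equals a positive crossing plus $q$ times a smoothing. So the graded dimension of $C_0(\Gamma)$ is a sum of terms $\pm q^ja^{s}(a-a^{-1})z^{-1}\langle D'\rangle$, where $s(D')=s$ and neither $j$ nor $D'$ depends on $N$. By Morton's inequality no negative power of $a$ occurs, so $m(\Gamma)\ge0$.

Now take the element $1\otimes\cdots\otimes1$ of the Seifert circles and apply $\chi_0$ at every wide edge. Its degree in $C_0(\Gamma)$ is independent of $N$. It is nonzero for large $N$, because the maps $\chi_1$ send it to a fixed nonzero polynomial in $\CC[x_1,\dots,x_s]/(x_1^N,\dots,x_s^N)$.
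\end{proof}

The second inequality below is essentially that of \cite{W1}.

\begin{lemma}\label{bounds}
For any diagram $D$ of a link $L$, we have $o(D)\ge r^+(D)$ and $\br(L)\ge s(D)-o(D)-o(\overline D)$.
\end{lemma}

\begin{proof}
By Theorem \ref{inv}, $2o(D)-s(D)-w(D)$ is an invariant of $L$. Since $o(D')\geq0$, every diagram $D'$ of $L$ satisfies
\begin{equation}\label{onesided}
s(D')+w(D')\ge s(D)+w(D)-2o(D).
\end{equation}
Proposition \ref{upper} gives the first claim. For the second, add (\ref{onesided}) to the same inequality for the mirror images.
\end{proof}

Thus (\ref{conj}) follows if $o(D)=r^+(D)$ and $o(\overline D)=r^-(D)$. The number $m$ is easier to handle than $o$, because $H_0$ is a cokernel.

\begin{lemma}\label{rules}
Let $G$ be a plane bipartite graph, possibly with wide edges.
\begin{enumerate}
\item[(i)] Replacing two edges that bound a face by one wide edge does not change $m(G)$.
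\item[(ii)] If each negative crossing of a link diagram $D$ joins two different connected components of $D^+$, then $m(D)$ is the sum of the values of $m$ on these components. This applies to alternating diagrams.
\item[(iii)] $m(G)$ is the sum of the values of $m$ on the blocks of $G$. It is infinite if $G$ has a bridge that is not wide.
\item[(iv)] If $G$ is a block, then $m(G)=m(G')$ for a simple plane graph $G'$. This graph is obtained from $G$ by Whitney twists and by replacing each class of two or more parallel edges with one wide edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V$ be $H_0$ of the new graph. By (\ref{digon}), $H_0(G)$ is the quotient of $V\{-1\}\oplus V\{1\}$ by the images of at most two copies of $V\{1\}$. The lowest degree survives.

In the remaining parts we may therefore replace wide edges by double edges and use Theorem \ref{inv}. That theorem has two consequences. Diagrams of the same link with equal $c^+$ and equal $s+w$ have equal $m$. Also, $H_0=0$ if there is a positive nugatory crossing, since removing it lowers $c^+$.

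(ii) For a negative crossing $e$, let $D_e$ be $D^+$ with a wide edge at $e$. Then $H_0(D)$ is the quotient of $H_0(D^+)$ by the images of the maps $\chi_1\colon H_0(D_e)\to H_0(D^+)$. The cokernel of $\chi_0\colon H_0(D^+)\to H_0(D_e)$ is $H_0$ of $D^+$ with a positive crossing at $e$. This crossing is nugatory, so $\chi_0$ is onto. The image of $\chi_1$ is therefore $(x-x')H_0(D^+)$ for two variables $x,x'$, and it misses the lowest degree. Finally, $H_0(D^+)$ is the tensor product of the groups $H_0$ of its components.

(iii) We may assume that $G$ is connected. If it has a cut vertex, then its diagram is a connected sum of the diagrams of two subgraphs $G_1$ and $G_2$. Turn $G_2$ over so as to create a negative nugatory crossing between them. This preserves $c^+$ and $s+w$, so (ii) gives $m(G)=m(G_1)+m(G_2)$. A bridge that is not wide is a positive nugatory crossing.

(iv) A class of $k$ parallel edges presents the diagram as the closure of $\sigma X_1\sigma X_2\cdots\sigma X_k$, where $\sigma$ is a positive crossing and the $X_i$ are tangles. Flypes bring the $k$ crossings together. They preserve $c^+$, $s$ and $w$, and they act on the graph by Whitney twists. They do not separate the edges of any class that is already together. Treat all classes in this way and apply (i).
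\end{proof}

Whitney twists preserve the cycles of a graph as edge sets. Hence $G'$ in (iv) is a block with as many vertices as $G$, it has the same $r_\infty$, and it has no $K_4$ minor if $G$ has none.

To pass from $m$ to $o$, we \emph{lengthen} lone crossings. Fix $k\ge1$, and let $e$ be a positive crossing of $D_1$. Let $D_0$ be obtained by smoothing $e$. Let $D_2$ be obtained by replacing $e$ with $2k+1$ antiparallel positive crossings, so that $e$ becomes a path of length $2k+1$ in the Seifert graph. Apply (\ref{twist}) to the $2k$ new crossings. The tangle $E$ gives $D_1$. The tangle $I$ gives $D_0$ with a positive curl, which we remove using Theorem \ref{inv}. We obtain an exact sequence
\begin{equation}\label{ses}
0\to C(D_1)\to C'\to Q\to0,\qquad C'\simeq C(D_2)\{-2kN\}.
\end{equation}
Here $Q$ has a filtration $0=Q_0\subset Q_1\subset\cdots\subset Q_{2k}=Q$ with
\begin{equation}\label{filt}
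Q_i/Q_{i-1}\simeq C(D_0)[i+1]\{N+n_i\}.
\end{equation}
In particular $H_0(Q)=H_1(Q)=0$, so
\begin{equation}\label{mlong}
m(D_2)=m(D_1)+k.
\end{equation}

Now let $D$ be alternating and $G=G(D^+)$. Let $D^{(k)}$ be obtained by lengthening all $\ell$ lone edges of $G$. Given a reduction vector of $G$ with $d_e\le k+1$, choose $k+d_e$ edges on the path that replaces each lone edge $e$. The resulting set is independent. By Lemma \ref{bounds},
\begin{equation}\label{olong}
o(D^{(k)})\ge k\ell+r(G,k+1).
\end{equation}
Combining this with (\ref{mlong}) and letting $k$ grow, we get
\begin{equation}\label{mlower}
m(G)\ge r_\infty(G).
\end{equation}

For a set $F$ of lone edges of $G$, put $\phi(F)=|F|+r_\infty(G-F)$. Clearly $\phi(F)\ge r(G)$.

\begin{definition}
A plane bipartite graph $G$ without wide edges is \emph{tight} if the minimum of $\phi$ is $r(G)$, and some minimizer $F$ of the smallest possible size satisfies $m(G-F)=r_\infty(G-F)$.
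\end{definition}

\begin{theorem}\label{tight}
Let $D$ be an alternating diagram. If all positive blocks of $G(D)$ are tight, then $o(D)=r^+(D)$. If the positive blocks of $G(\overline D)$ are also tight, then (\ref{conj}) holds.
\end{theorem}

\begin{proof}
The second statement follows from the first by Proposition \ref{upper}, Yamada's theorem and Lemma \ref{bounds}. For the first, let $G=G(D^+)$ and $r=r(G)$. We must show that $o(D)\le r$.

Let $\Lambda$ be the set of lone edges of $G$. Take the union of the sets that tightness provides in the blocks. By additivity and Lemma \ref{rules}, this is a set $F\subseteq\Lambda$, of size $h$ say, such that
\begin{equation}\label{Fprop}
h+m(G-F)=r,\qquad \phi(F')>r\ \text{ whenever }|F'|<h.
\end{equation}
Fix $k=r+1$. For disjoint $A,S\subseteq\Lambda$, form the alternating diagram $D(A,S)$ by smoothing the crossings in $A$ and lengthening those in $S$. Put
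\[
o_j(A,S)=\ord H_{j-|A|}(D(A,S))+|A|-k|S|.
\]
We will show that $o_h(\emptyset,\emptyset)\le r$.

For $e\in\Lambda\setminus(A\cup S)$, apply (\ref{ses}) with $D_1=D(A,S)$, and put
\[
p_j=\ord H_{j-|A|+1}(Q)+|A|-k|S|.
\]
Up to a common constant, five consecutive terms of the long exact sequence have orders
\begin{equation}\label{five}
o_{j+1}(A,S\cup e),\quad p_j,\quad o_j(A,S),\quad o_j(A,S\cup e),\quad p_{j-1}.
\end{equation}
The filtration (\ref{filt}) gives two facts.
\begin{enumerate}
\item[(a)] $p_j\ge\min_{i\le j}o_i(A\cup e,S)$.
\item[(b)] If $o_j(A\cup e,S)\le r<o_i(A\cup e,S)$ for all $i<j$, then $p_j\le r$.
\end{enumerate}
Fact (a) holds because $N+n_i\ge2N-1$. For (b), put $g=j-|A|-1$ and $V=H_g(D_0)$, so that $H_{g+2}(Q_1)=V\{2N-1\}$. The kernel of the map from this space to $H_{g+2}(Q)$ is a quotient of $H_{g+3}(Q/Q_1)$. That space is built from subquotients of $V\{2N+1\}$ and of the spaces $H_{g+2-i}(D_0)\{N+n_i\}$ with $i\ge3$. The latter have larger order by hypothesis. So the lowest degree of $V\{2N-1\}$ survives for all $N$ in some member of the ultrafilter, which proves (b).

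\noindent\underline{Part 1.} We claim that if $o_j(A,S)\le r$, then there is a set $F'$ with $A\subseteq F'\subseteq\Lambda\setminus S$, $|F'|\le j$ and $\phi(F')\le r$.

Suppose first that $A\cup S=\Lambda$. Then $j\ge|A|$, and (\ref{olong}) gives $|A|+r(G-A,k+1)\le r$. No reduction vector of $G-A$ has an entry above $k+1$, since truncating it would violate this bound. So $\phi(A)\le r$, and we take $F'=A$.

In general, choose $e\in\Lambda\setminus(A\cup S)$. By (\ref{five}) and (a), either $o_j(A,S\cup e)\le r$, or $o_i(A\cup e,S)\le r$ for some $i\le j$. The claim follows by descending induction on $|A\cup S|$. Together with (\ref{Fprop}) it gives
\begin{equation}\label{vanish}
o_j(A,S)>r\quad\text{if } j<h\ \text{ or }\ |\Lambda\setminus S|<h.
\end{equation}

\noindent\underline{Part 2.} Let $S=\Lambda\setminus F$. We show that $o_h(A,S)\le r$ for all $A\subseteq F$, by descending induction on $|A|$. For $A=F$, (\ref{mlong}) and Lemma \ref{rules}(ii) give $o_h(F,S)=h+m(G-F)=r$. Otherwise choose $e\in F\setminus A$. The induction hypothesis, (\ref{vanish}) and (b) give $p_h\le r$. Also $o_{h+1}(A,S\cup e)>r$ by (\ref{vanish}). So (\ref{five}) forces $o_h(A,S)\le r$.

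\noindent\underline{Part 3.} We show that $o_h(\emptyset,S)\le r$ for all $S\subseteq\Lambda\setminus F$, by descending induction on $|S|$. Part 2 covers $S=\Lambda\setminus F$. Otherwise choose $e\in\Lambda\setminus(F\cup S)$. Then $o_h(\emptyset,S\cup e)\le r$, while $p_{h-1}>r$ by (a) and (\ref{vanish}). So (\ref{five}) forces $o_h(\emptyset,S)\le r$. Taking $S=\emptyset$ completes the proof.
\end{proof}

\section{Several families of tight blocks}\label{s4}

\subsection{Sparse blocks}
Call a block \emph{sparse} if each cycle with $\ell\ge1$ lone edges has length at least $2\ell+4$. Every block without lone edges is sparse.

\begin{theorem}\label{sparse}
A sparse block $B$ is tight.
\end{theorem}

\begin{proof}
The set $\Lambda$ of lone edges is independent, so $r(B)=|\Lambda|$. If $F\subsetneq\Lambda$, put $d_e=2$ on one edge of $\Lambda\setminus F$ and $d_e=1$ on the rest of $\Lambda\setminus F$. This shows that $\phi(F)>|\Lambda|$. The graph $B-\Lambda$ has no lone edges, so $r_\infty(B-\Lambda)=0$ and $\Lambda$ is the only minimizer. Finally, $m(B-\Lambda)=0$ by Lemma \ref{rules}(iii), (iv) and Lemma \ref{web}.
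\end{proof}

\subsection{Series-parallel blocks}
A graph is \emph{series-parallel} if it has no $K_4$ minor. A \emph{network} is a graph with two terminals that is built from single edges by series and parallel connections. We use two classical facts \cite{Di,Du}. A simple graph of minimum degree at least three has a $K_4$ minor. Deleting an edge $uv$ from a series-parallel block with at least two edges leaves a network with terminals $u$ and $v$.

\begin{theorem}\label{sp}
A series-parallel block is tight.
\end{theorem}

We need two lemmas before the proof. Let $X$ be a bipartite network with finite capacities. Let $p=p(X)$ be $1$ or $2$ according as the paths between its terminals have odd or even length. We assign a pair of integers $(\rho,\pi)$ to $X$, with $\pi\equiv p\pmod 2$, by the following rules.
\begin{itemize}
\item An edge of capacity $u$ has the pair $(u,1-2u)$.
\item A series connection has the pair $(\rho_1+\rho_2,\pi_1+\pi_2)$.
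\item A parallel connection with $\pi_1\le\pi_2$ has the pair
\begin{equation}\label{parallel}
(\rho,\pi)=\begin{cases}
(\rho_1+\rho_2,\ \pi_1)&\text{if }\pi_1+\pi_2\ge2,\\[2pt]
\bigl(\rho_1+\rho_2-1+\frac{\pi_1+\pi_2}2,\ 2-\max\{\pi_2,p\}\bigr)&\text{otherwise.}
\end{cases}
\end{equation}
\end{itemize}
For $t\equiv p\pmod2$, let $f_X(t)$ be the maximum of $\sum d_e$ over the reduction vectors that respect the capacities and give every path between the terminals weight at least $t$. If there is no such vector, put $f_X(t)=-\infty$. Write $x_+=\max\{x,0\}$.

\begin{lemma}\label{network}
We have $f_X(t)\le\rho-\frac12(t-\pi)_+$, with equality if $t\le\max\{2,\pi\}$. In particular $r(X,u)=\rho$.
\end{lemma}

\begin{proof}
This is clear for an edge, and we proceed by induction. Since $f_X$ is nonincreasing, it suffices to check equality for $t\ge\pi$. Below, each $t_i$ has the parity of $\pi_i$.

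For a series connection, $f_X(t)$ is the maximum of $f_{X_1}(t_1)+f_{X_2}(t_2)$ over $t_1+t_2\ge t$. The inequality follows. For $\pi\le t\le\max\{2,\pi\}$ we can write $t=t_1+t_2$ with $\pi_i\le t_i\le\max\{p(X_i),\pi_i\}$. This gives equality.

For a parallel connection, the maximum is over $t_1,t_2\ge t$ with $t_1+t_2\ge2$. If $\pi_1+\pi_2\ge2$, the inequality follows from $t_1\ge t$. In this case $\pi_2\ge p$, and $(t_1,t_2)=(t,\pi_2)$ gives equality.

If $\pi_1+\pi_2\le0$, put $\mu=\max\{\pi_2,p\}$, so that $\pi=2-\mu$. The larger of $t_1,t_2$ is at least $p$, so $t_1+t_2\ge t+p$. Hence
\begin{align*}
\pi_1+\pi_2+(t_1-\pi_1)_++(t_2-\pi_2)_+&\ge\max\{t_1+t_2,\,t_1+\pi_2\}\\
&\ge\max\{2,\,t+\mu\}=2+(t-\pi)_+.
\end{align*}
This is the required inequality. Here $\pi_1\le\pi\le1$, and for $\pi\le t\le2$ the choice $(t_1,t_2)=(t,\mu)$ gives equality.
\end{proof}

\begin{lemma}\label{mupper}
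If $G$ is a series-parallel plane bipartite graph, possibly with wide edges, then $m(G)\le r_\infty(G)$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. By Lemma \ref{rules} we may assume that $G$ is a simple block. Among such blocks we use a second induction on the number of wide edges. A vertex or a single wide edge has $m=0$, and a single ordinary edge has $r_\infty=\infty$. So assume that $G$ has at least three vertices. Then $G$ has no bridge, and $r_\infty(G)$ is finite.

\noindent\underline{Case 1.} Some vertex $y$ of degree two has two wide edges. Give all ordinary edges capacity $K$, and consider the network $X=G-y$ whose terminals are the neighbors of $y$. The path through $y$ has weight $2$, so $r(G,K)=f_X(0)$. Also $r(G/y,K)=f_X(2)$. By Lemma \ref{network}, $f_X(0)=\min\{r(X,K),1+f_X(2)\}$. Letting $K$ grow gives
\[
r_\infty(G)=\min\{r_\infty(G-y),\,1+r_\infty(G/y)\}.
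\]
By (\ref{square}), $m$ satisfies the same equation, and the induction hypothesis applies.

\noindent\underline{Case 2.} Some vertex of degree two has exactly one wide edge. Form $G'$ by making this edge ordinary. Then $H_0(G')$ is a quotient of $H_0(G)$, so $m(G)\le m(G')$. The two edges at the vertex lie in the same cycles, so $r_\infty(G')=r_\infty(G)$. The second induction applies.

\noindent\underline{Case 3.} All edges at vertices of degree two are ordinary. There are two vertices $y,y'$ of degree two that are adjacent or have the same neighbors. Otherwise, since $G$ is bipartite, suppressing the vertices of degree two would give a simple minor of minimum degree at least three.

A reduction vector of $G/y$ extends to $G$ with the values $1$ and $0$ on the edges at $y$. So $r_\infty(G)\ge1+r_\infty(G/y)\ge1+m(G/y)$. In particular $m(G/y)$ is finite. By (\ref{twist}) with $k=1$, there is an exact sequence
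\begin{equation}\label{rightexact}
H_0(G-y)\{2N-1\}\to H_0(G/y)\{2N\}\to H_0(G)\to0.
\end{equation}
It suffices to show that $m(G-y)>m(G/y)$, for then $m(G)=1+m(G/y)$.

If $y$ and $y'$ are adjacent, then $G-y$ has an ordinary bridge and $m(G-y)=\infty$. If they have the same neighbors, put $G''=(G-y)/y'$. Then $G/y$ is $G''$ with a pendant double edge, so $m(G/y)=m(G'')$. The sequence (\ref{rightexact}) for $G-y$ and $y'$ gives $m(G-y)\ge1+m(G'')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sp}]
Let $G$ be a series-parallel bipartite graph with finite capacities, and let $e$ be an edge of capacity $1$. Let $u'$ be the capacities obtained by raising $u_e$ to $K\ge1$. We claim that
\begin{equation}\label{minmax}
r(G,u)=\min\{1+r(G-e,u),\ r(G,u')\}.
\end{equation}
This is clear if $e$ is a bridge. Otherwise the block of $e$ is the parallel connection of $e$ and a network with pair $(\rho,\pi)$. By (\ref{parallel}), when $e$ has capacity $c$ this block has reduction number $\rho+\min\{c,(\pi-1)/2\}$. This proves (\ref{minmax}).

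Apply (\ref{minmax}) to each lone edge of the given block $B$ in turn, and let $K$ grow. We obtain $r(B)=\min_F\phi(F)$. By Lemma \ref{mupper} and (\ref{mlower}), $m(B-F)=r_\infty(B-F)$ for every $F$.
\end{proof}

Theorem \ref{main} now follows from Theorems \ref{tight}, \ref{sparse} and \ref{sp}.

\subsection{A bound for arbitrary blocks}

\begin{theorem}\label{arbitrary}
Let $B$ be a plane bipartite block with $n$ vertices, at least two edges and no wide edges. Then $m(B)\le n-1-\nu(B)$. In particular, $B$ is tight if $r(B)=n-1-\nu(B)$.
\end{theorem}

We construct an element of low degree and detect it with $\mathfrak{sl}(2)$ homology, which appears at a double root of a deformed theory (compare \cite{RW}). We first recall the construction from \cite[Section 2]{W2}, for the potential $\omega(x)=x^{N+1}+x^3$.

A web, possibly with ends, is assigned a tensor product of Koszul matrix factorizations. An arc contributes the one on $x_1-x_2$, with potential $\omega(x_1)-\omega(x_2)$. A wide edge contributes the one on
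\begin{equation}\label{ideal}
x_1+x_2-x_3-x_4,\qquad x_1x_2-x_3x_4,
\end{equation}
with potential $\omega(x_1)+\omega(x_2)-\omega(x_3)-\omega(x_4)$. For a closed web, the homology $H_\omega(\Gamma)$ is filtered. Taking top-degree parts identifies its associated graded space with $H(\Gamma)$, compatibly with the variables and with $\chi_0$. The dual of an arc is the reversed arc shifted by $\{N-1\}$.

\begin{proof}
Suppose that $B$ has $c$ edges and $f$ faces, and let $Y$ be its larger color class. Let $\Gamma$ be the web in which all edges of $B$ are wide, and let $\Gamma_e$ be $\Gamma$ with $e$ smoothed.

\noindent\underline{Part 1.} We construct the element. For $y\in Y$ of degree $d$, let $W_y$ be the part of $\Gamma$ formed by the circle $y$ and its $d$ wide edges. Let $E_y$ consist of $d$ arcs with the same $2d$ ends, one arc in each corner of $B$ at $y$. Replacing every $W_y$ by $E_y$ turns $\Gamma$ into a union $O$ of $f$ circles.

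The homology of the complex of maps from $E_y$ to $W_y$ is $H_\omega(\Theta_d)\{d(N-1)\}$, where $\Theta_d$ is the closed two-strand web with $d$ wide edges. By (\ref{digon}) and the evaluation of $\Theta_1$, the graded dimension of $H(\Theta_d)$ is the product of quantum integers $[2]^{d-1}[N][N-1]$. Moreover $H(\Theta_d)$ is a cyclic module. Indeed, excluding the relations (\ref{ideal}) of $d-1$ wide edges shows that it is the polynomial ring modulo these relations and the two partial derivatives of $x_1^{N+1}+x_2^{N+1}$ with respect to $x_1+x_2$ and $x_1x_2$.

So the module of maps from $E_y$ to $W_y$ is generated by a single map $\varphi_y$, of filtered degree
\[
d(N-1)-(d-1)-(2N-3)=(d-2)(N-2).
\]
Let $\xi\in H_\omega(\Gamma)$ be the image of $1\otimes\cdots\otimes1\in H_\omega(O)$ under $\bigotimes_y\varphi_y$. Since $c-f=n-2$, its filtered degree is at most
\[
\lambda=(c-2|Y|)(N-2)+f(1-N)=(n-2-2|Y|)N+\text{const}.
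\]

\noindent\underline{Part 2.} We show that $\xi$ is not in the sum of the images of the maps $\chi_0\colon H_\omega(\Gamma_e)\to H_\omega(\Gamma)$. Tensor with the ring $\widehat R$ of power series in all the variables. This commutes with homology, and we write $\widehat H$ for the result.

In the coordinate $t=x(1+x^{N-2})^{1/3}$ we have $\omega=t^3$. The ideal (\ref{ideal}) is generated by the differences $\theta(x_1,x_2)-\theta(x_3,x_4)$ for symmetric power series $\theta$, so it has the same form in the new coordinates. The same is true of the ideal of an arc. Over a local ring, a Koszul factorization on a regular sequence depends up to isomorphism only on the potential and on the ideal that the sequence generates. We have thus obtained the factorizations for $N=2$.

For $N=2$, the entry paired with $t_1t_2-t_3t_4$ may be taken to be $-3(t_3+t_4)$. Exchanging these two entries shows that a wide edge is the Koszul factorization on $t_1+t_2$ and $t_3+t_4$. After we change the signs of the variables on the circles in $Y$, this is a pair of arcs, one in each face next to the edge. It follows that the completed $E_y$ and $W_y$ are related by a homotopy equivalence $\psi_y$. It also follows that $\widehat H(\Gamma)$ and $\widehat H(\Gamma_e)$ are tensor products of copies of $\CC[t]/(t^2)$, one for each face of $B$ and of $B-e$ respectively. Since $e$ is not a bridge, their dimensions are $2^f$ and $2^{f-1}$.

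By Part 1, $\psi_y$ is homotopic to $g_y\varphi_y$ for some $g_y\in\widehat R$. The equivalence $\bigotimes\psi_y$ sends $1\otimes\cdots\otimes1$ to a generator of $\widehat H(\Gamma)$, and this generator is $(\prod g_y)\xi$. So $\xi$ generates $\widehat H(\Gamma)$. The images of the spaces $\widehat H(\Gamma_e)$ are proper submodules of this cyclic module over a local ring. They all lie in its unique maximal submodule, so their sum does not contain $\xi$.

\noindent\underline{Part 3.} Suppose that the undeformed maps $\chi_0$ spanned $H(\Gamma)$ in all degrees up to $\lambda$. Induction on the filtration would then put $\xi$ in the sum of the deformed images, contrary to Part 2. So $H_0(B)$ is nonzero in some degree at most $\lambda+Nn$, and $m(B)\le n-1-|Y|$.

If $r(B)=n-1-|Y|$, then (\ref{mlower}) gives $r(B)=r_\infty(B)=m(B)$. So $B$ is tight, with $F=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
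The upper bound follows from Proposition \ref{upper}. Let $n_B$ be the number of vertices of a block $B$, so that $s(D)=1+\sum_B(n_B-1)$. Since $D$ is reduced, no block is a single edge. Lemmas \ref{bounds} and \ref{rules} and Theorem \ref{arbitrary} give
\[
\br(L)\ge s(D)-m(D)-m(\overline D)\ge s(D)-\sum_B(n_B-1-\nu(B))=1+\sum_B\nu(B).
\]
Finally, $\sum_B\nu(B)\ge\frac12\sum_Bn_B\ge s(D)/2$.
\end{proof}

\section{Applications and examples}\label{s5}

\subsection{Application to arborescent diagrams}
A diagram is \emph{arborescent} if it is the closure of a tangle built from single crossings by horizontal and vertical sums. Its checkerboard graphs are then series-parallel. The standard diagrams of two-bridge, pretzel and Montesinos links are of this kind.

\begin{corollary}\label{arb}
If $D$ is an alternating arborescent diagram of $L$, with any orientation, then $\br(L)=s(D)-\sum_B\rho(B)$. The sum is over the blocks of $G(D)$, and $\rho(B)$ is computed by the series and parallel rules of Section \ref{s4}, starting from the pair $(1,-1)$ for every crossing.
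\end{corollary}

\begin{proof}
Smoothing a crossing deletes or contracts an edge in each checkerboard graph. The Seifert graph of a connected component of $D^+$ is one of the checkerboard graphs of that component, so it is series-parallel. The same holds for $\overline D$. Now apply Theorem \ref{main} and Lemma \ref{network}.
\end{proof}

A bundle of two or more parallel crossings has the pair $(0,1)$. So a cycle of $2n\ge4$ Seifert circles with $k$ lone crossings has $\rho=\min\{k,n-1\}$, in agreement with \cite{DEHL}. The next example shows that the MFW inequality, which is sharp for alternating Montesinos links, is not sharp for all arborescent ones.

\begin{example}
Form a cycle of length $12$ from two paths $T_1,T_2$ of three lone edges each, one further lone edge, and a path $U_0$ of five bundles. For $i=1,2$, join the ends of $T_i$ by a new path $U_i$ of three bundles. Give one bundle of $U_1$ two crossings, and give each of the other ten bundles three crossings. The resulting diagram $D$ is alternating and arborescent, with $39$ crossings and $s(D)=16$. It is a knot, since removing pairs of parallel crossings and then curls leaves the $(3,3,9)$ pretzel knot.

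The parallel connection of $T_i$ and $U_i$ has the pair $(2,-1)$. These two networks and the further lone edge give $(5,-3)$ in series, while $U_0$ has the pair $(0,5)$. Hence $r(D)=5$, and the braid index is $11$.

Now expand the bundles using $\sigma^2=1+z\sigma$ and $\sigma^3=z+(1+z^2)\sigma$. This gives $\langle D\rangle=\sum_Sc_S(z)\langle G_S\rangle$, where $G_S$ keeps one edge from each bundle in $S$ and omits the other bundles. By Proposition \ref{upper} and Morton's inequality, the powers of $a$ in $\langle G_S\rangle$ are at least $2r(G_S)-15$.

We always have $r(G_S)\ge5$. If $S$ contains some but not all bundles of a path $U_i$, then the corresponding edges are bridges and $r(G_S)\ge6$. For the remaining sets, with $i=1,2$, the rules give:
\[
\begin{array}{c|cccccc}
S&\emptyset&U_i&U_1\cup U_2&U_0&U_0\cup U_i&U_0\cup U_1\cup U_2\\\hline
r(G_S)&7&6&5&5&6&7
\end{array}
\]
So only two terms can contain $a^{-5}$. With $\delta=(a-a^{-1})/z$, their sum is
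\[
z^5(1+z^2)^5\delta^4\bigl(za\langle Z_6\rangle^2+\langle Z_{12}\rangle\bigr),
\]
where $Z_{2n}$ is the cycle of length $2n$. We have $\langle Z_{2n}\rangle=\delta+z(a+a^3+\cdots+a^{2n-1})$. The lowest terms in the last factor are therefore $a^{-1}z^{-1}$ and $-a^{-1}z^{-1}$, and they cancel. All powers of $a$ in $\langle D\rangle$ are odd, so they lie between $-3$ and $15$. The MFW bound is at most $18/2+1=10$.
\end{example}

\subsection{Application to quasipositive knots}
Baader \cite{Ba} asked whether quasipositive alternating knots are positive. Orevkov \cite{Or} proved this for diagrams without lone crossings; see also \cite{It}. Theorem \ref{arbitrary} allows us to run the signature argument of \cite{Or} without that assumption.

\begin{corollary}
A reduced alternating diagram $D$ of a quasipositive knot is positive.
\end{corollary}

\begin{proof}
Let $d^+$ and $d^-$ be the sums of $n_B-1$ over the positive and the negative blocks, so that $s(D)=1+d^++d^-$. The signature is $\pm(w(D)-d^++d^-)$ \cite{Tr}, and its absolute value is at most twice the slice genus \cite{M0}. A quasipositive closed braid $D'$ for the knot bounds a ribbon surface of Euler characteristic $s(D')-w(D')$ \cite{Ru}. Using (\ref{onesided}) for the mirror images, we get
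\[
w(D)-d^++d^-\le1+w(D')-s(D')\le w(D)-d^+-d^-+2m(\overline D).
\]
Theorem \ref{arbitrary} gives $2m(\overline D)\le d^-$. Hence $d^-=0$.
\end{proof}

\section{Summary and future work}\label{s6}

We have proved (\ref{conj}) for every alternating diagram whose Seifert graph consists of blocks that are sparse, series-parallel, or extremal in the sense of Theorem \ref{arbitrary}. The three kinds may be combined freely. For arborescent diagrams this gives a formula that takes one arithmetic step per crossing. For all nonsplit alternating links we have located the braid index within a factor of two.

The full conjecture remains open, and the bound of Lemma \ref{bounds} cannot prove it. Consider a hexagon of double edges, with a central vertex joined by lone edges to three alternate vertices (compare the examples in \cite{MP}). This graph $G$ has a $K_4$ minor, and $r(G)=1$.

By (\ref{digon}) and the definition of the complex, $C(G)$ is built by mapping cones from the complexes $C(G_S)$, with shifts independent of $N$. Here $G_S$ is obtained by deleting each double edge or making it single. Every $G_S$ is simple and has two edges that lie in no common cycle of length four, so $r(G_S)\ge2$. Therefore $o(G)\ge2>r(G)$. Further progress on blocks with $K_4$ minors will require a different lower bound, such as one obtained from cables or from geometry.

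\end{document}
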